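\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\def\cl{\operatorname{cl}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}
\newcommand{\monster}{\mathcal U}

\begin{document}

\title{Definable Solvable Envelopes in NIP Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

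\begin{abstract}
For $G$ a group definable in an NIP theory, we study the question whether every solvable subgroup $H$ of $G$ lies in a definable solvable subgroup, with parameters in an elementary extension. We give a positive answer when $H$ is abelian-by-polycyclic or abelian-by-nilpotent, of arbitrary derived length, with explicit bounds. We assume neither that $H$ is normal nor anything further about the theory. The question for arbitrary solvable subgroups is not settled here.

The proof rests on an analogue, valid in every NIP group, of Willis' tidy subgroups of totally disconnected locally compact groups. As an application, we show that every $\infty$-definable abelian-by-nilpotent subgroup of $G$ lies in a solvable subgroup definable over the same parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In \cite{She09}, Shelah proved that if $G$ is a group definable in a model of an NIP theory, then every abelian subgroup of $G$ is contained in a definable abelian subgroup, provided parameters from an elementary extension are allowed. A definable group which contains a given subgroup and retains its algebraic properties is called a \emph{definable envelope}. Envelopes take the place of Zariski closures: they allow one to apply model theory to subgroups produced by purely group-theoretic arguments.

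In a stable theory, the descending chain condition on centralizers provides envelopes for abelian, nilpotent and solvable subgroups alike (see \cite{Poi01}). In a simple theory, every solvable subgroup has a definable solvable envelope, by work of Milliet \cite{Mil17}. For NIP theories, de Aldama \cite{dAl13} extended Shelah's theorem to nilpotent subgroups, and to solvable subgroups under a normality assumption. Hempel and Onshuus \cite{HeOn17} obtained results of the same kind in NTP$_2$ theories, again assuming normality in the solvable case. Without this assumption, Milliet \cite{Mil16} showed that a solvable subgroup of an NIP group lies in a definable \emph{set} which generates a solvable group, but the group generated need not be definable. These results leave the following question open.

\begin{question*}
Let $G$ be definable in an NIP theory. Is every solvable subgroup of $G$ contained in a definable solvable subgroup, in some elementary extension?
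\end{question*}

In the present paper, we answer it for the two classes of solvable groups which go back to the work of P.~Hall \cite{Hal54,Hal59}. We work in a monster model, and \emph{small} means of cardinality less than its degree of saturation.

\begin{theoremA}[Theorem~\ref{T:envelope}]
Let $G$ be a group definable in an NIP theory, let $H$ be a small subgroup of $G$, and let $A$ be an abelian normal subgroup of $H$ such that $H/A$ is solvable of derived length $d$.
\begin{enumerate}
\item If $H/A$ is polycyclic, then $H$ is contained in a definable solvable subgroup of derived length at most $2d+1$.
\item If $H/A$ is nilpotent of class $c$, then $H$ is contained in a definable solvable subgroup of derived length at most $c+d+1$.
\end{enumerate}
\end{theoremA}

The group $A$ is arbitrary, and in (2) the quotient need not be finitely generated. Some further extensions are treated in Corollary~\ref{C:extensions}. We stress that this falls short of a complete answer: there are groups of derived length $3$ to which our results do not apply.

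To envelope $H$ by induction on the derived length, one needs an envelope of $A$ which is \emph{normalized by $H$}. Theorem~A is a quick consequence of the following.

\begin{theoremB}[Theorem~\ref{T:invariant}]
In the situation of Theorem~A, the group $A$ is contained in a definable solvable subgroup normalized by $H$, of derived length at most $d+1$ in case~\textup{(1)} and at most $c+1$ in case~\textup{(2)}.
\end{theoremB}

An example shows why the argument from the stable case breaks down. Let $F$ be a saturated $p$-adically closed field, with valuation $v$ and valuation ring $\cO$. Give $F\times F\times F/\cO$ the Heisenberg product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$, let $t\in F^\times$ act by $(x,y,z)^t=(t^{-1}x,ty,z)$, and let $G$ be the semidirect product. Choose $a\neq0$ with $v(a)>\ZZ$. The conjugates of $(a,a,0)$ under the powers of $p\in F^\times$ generate an abelian group $A$. If a definable subgroup is normalized by $p$, it is normalized by elements $t\in F^\times$ of arbitrarily large valuation, and for these $(a,a,0)^t$ does not commute with $(a,a,0)$. So $A$ has no abelian envelope normalized by $p$.

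The conjugates of $A$ that one is forced to add thus no longer commute, and one has to understand the group they generate. In the example, $p$ expands one coordinate and contracts the other. We show that NIP always forces such a decomposition. Call a definable subgroup $S$ \emph{tidy} for $k\in G$ if
$$S=\Big(\bigcap_{i\geq0}S^{k^i}\Big)\cdot\Big(\bigcap_{i\leq0}S^{k^i}\Big).$$
This notion is borrowed from Willis \cite{Wil94}; it is the first of his two tidiness conditions for compact open subgroups.

\begin{theoremC}[Theorem~\ref{T:tidy} \& Theorem~\ref{T:metabelian}]
Let $G$ be a group definable in an NIP theory, and let $X$ be a definable subgroup. There is an integer $n$ such that, for every $k\in G$, the group $S=X\cap X^k\cap\dots\cap X^{k^n}$ is tidy for $k$. If $S$ is abelian, then its conjugates under the powers of $k$ generate a metabelian group.
\end{theoremC}

The passage from Theorem~C to Theorem~B has three steps. We first enlarge the set of positive powers of $k$ to a definable monoid, for all elements of which $S$ is still tidy. This uses a form of Nakayama's lemma and Solovay's method of shortening cuts in arithmetic (see \cite{HaPu93}), and it yields a definable metabelian hull of $S$. We then show that the double centralizer of the derived subgroup of this hull is eventually constant as $S$ shrinks towards $A$. Finally, we shorten the monoid further, so that conjugation by $H$ carries hulls into hulls. The eventual value is then a definable abelian group normalized by $H$, and we may pass to the quotient.

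The paper is organized as follows. Section~\ref{S:prelim} collects the chain conditions we use. Theorem~C is proved in Section~\ref{S:tidy}, the hull is constructed in Section~\ref{S:hull}, and Theorem~B is proved in Section~\ref{S:invariant}. In Section~\ref{S:applications}, we deduce Theorem~A and its version for $\infty$-definable groups. The proofs use only compactness and the definition of NIP, for which we refer to \cite{Sim15}.

\section{Families of subgroups}\label{S:prelim}
Throughout, $\monster$ is a monster model of a complete NIP theory and $G$ is a definable group. We work in $\monster^{\mathrm{eq}}$, so that quotients of definable groups are definable. Definable means definable with parameters. We write $X^g=g^{-1}Xg$, and we denote by $C(X)$ the centralizer of $X$ in $G$, by $N_G(X)$ its normalizer, and by $H'$ the derived subgroup of a group $H$.

\subsection{Chain conditions}
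By a \emph{family} we mean a uniformly definable family of subgroups of $G$, with a definable set of parameters. If $\cF$ is a family, NIP for the formula $x\in PQ$ gives an integer $\nu=\nu(\cF)\geq2$ for which there are no $P_1,Q_1,\dots,P_\nu,Q_\nu\in\cF$ and $(w_I)_{I\subseteq\{1,\dots,\nu\}}$ in $G$ such that
\begin{equation}\label{eq:IP}
w_I\in P_iQ_i\iff i\notin I.
\end{equation}

Part (3) of the next lemma is the Baldwin--Saxl condition \cite{BaSa76}, and the other parts are variations on its proof.

\begin{lemma}\label{L:BS}
Let $\cF$ be a family and $\nu=\nu(\cF)$. Let $i,j$ range over $\{1,\dots,\nu\}$.
\begin{enumerate}
\item Let $P_i,Q_i\in\cF$ and $w_j\in G$ be such that $w_j\in P_i$ for $j<i$ and $w_j\in Q_i$ for $j>i$. Then $w_i\in P_iQ_i$ for some $i$.
\item Let $W_1,\dots,W_\nu$ be subgroups, each of which is a product of two members of $\cF$. There are no $w_j\in G$ such that $w_j\in W_i\iff i\neq j$.
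\item Among any $\nu$ members of $\cF$, one contains the intersection of the others.
\item Every finite subset $F$ of $G$ has a subset of size less than $\nu$ which is contained in exactly the same members of $\cF$ as $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_I$ be the product of the $w_j$, $j\in I$, in increasing order. In (1), $w_I$ lies in $P_iQ_i$ if $i\notin I$, and in the double coset $P_iw_iQ_i$ if $i\in I$. So if the conclusion fails, \eqref{eq:IP} holds. Likewise, a counterexample to (2) gives $w_I\in W_i\iff i\notin I$.

Note that (2) applies to the members of $\cF$, as $P=PP$. This gives (3). For (4), take a minimal subset $F_0$ of $F$ contained in the same members as $F$. For each $w\in F_0$, some member contains $F_0\setminus\{w\}$ and omits $w$, so $|F_0|<\nu$ by (2).
\end{proof}

We call a family \emph{closed} if it is stable under conjugation and finite intersections. By (3), every family is contained in a closed one.

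\subsection{Double centralizers}
Write $C^2(X)=C(C(X))$. This is a closure operator on subsets of $G$ which commutes with conjugation. If $B$ is an abelian subgroup, then so is $C^2(B)$.

For a subset $\Sigma$ of $G$ generating the subgroup $D$, we set
$$\cl(\Sigma)=C^2(D')\cdot D.$$
This is a subgroup, since $D$ normalizes $C^2(D')$, and its derived subgroup lies between $D'$ and $C^2(D')$. It follows that $\cl$ is also a closure operator commuting with conjugation.

The case $H=B$ of the next lemma is the theorem of Shelah quoted in the introduction.

\begin{lemma}\label{L:abelian}
Let $H\leq G$ be small and let $B$ be an abelian normal subgroup of $H$. Assume that for all finite $F\subseteq B$ and $E\subseteq H$, some finitely generated subgroup of $B$ contains $F$ and is normalized by $E$. Then $B$ lies in a definable abelian subgroup normalized by $H$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:BS}(4) to the family of centralizers of elements. For each finitely generated $B_0\leq B$, there is a $\nu$-tuple $\bar b$ from $B_0$ with $C^2(B_0)=C^2(\bar b)$. So the partial type which says that $C^2(\bar x)$ is abelian, contains $B$ and is normalized by $H$ is consistent.
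\end{proof}

\begin{corollary}\label{C:locpoly}
Let $H\leq G$ be small and solvable of derived length $d$, and assume that its finitely generated subgroups are polycyclic. Then $H$ lies in a definable solvable subgroup of derived length $d$.
\end{corollary}

\begin{proof}
The last non-trivial term of the derived series of $H$ satisfies the hypothesis of Lemma~\ref{L:abelian}. Let $V$ be the resulting envelope, and apply induction to the image of $H$ in $N_G(V)/V$.
\end{proof}

\subsection{Shortening}
The following is Solovay's trick, in the form in which we need it.

\begin{lemma}\label{L:shorten}
Let $M$ be a definable submonoid of $G$, let $k\in M$, and let $(Y_b)_b$ be a uniformly definable collection of subsets of $M$. There is a definable submonoid $M^*$ of $M$ containing $k$ such that $M^*\subseteq Y_b$ whenever $1\in Y_b$ and $kY_b\subseteq Y_b$. It is defined uniformly in the data.
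\end{lemma}

\begin{proof}
Let $M^*$ be the set of $u\in M$ such that $uY_b\subseteq Y_b$ for every $b$ with $kY_b\subseteq Y_b$.
\end{proof}

\section{Tidy subgroups}\label{S:tidy}
In this section and the next, $\cF$ is a closed family and $\nu=\nu(\cF)$.

\subsection{Existence}
When an element $k\in G$ is understood, we write, for a subgroup $S$,
$$S_{[a,b]}=\bigcap_{a\leq i\leq b}S^{k^i},\qquad S_+=\bigcap_{i\geq0}S^{k^i},\qquad S_-=\bigcap_{i\leq0}S^{k^i}.$$
Thus $S_+\leq (S_+)^k$ and $(S_-)^k\leq S_-$.

\begin{definition}
A definable subgroup $S$ is \emph{tidy} for $k$ if $S=S_+S_-$.
\end{definition}

Taking inverses shows that the order of the factors does not matter. By compactness, $S$ is tidy if and only if $S=S_{[-r,0]}S_{[0,r]}$ for all $r\geq0$. A subgroup which is tidy for $k$ is tidy for all powers of $k$.

\begin{theorem}\label{T:tidy}
Let $X\in\cF$ and $k\in G$. If $b-a\geq2\nu$, then $X_{[a,b]}$ is tidy for $k$.
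\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:onestep}
X_{[a,b]}=X_{[a-1,b]}\,X_{[a,b+1]}\qquad\text{whenever } b-a\geq2\nu.
\end{equation}
Let $w\in X_{[a,b]}$ and $m=a+\nu$. For $1\leq i,j\leq\nu$, put
$$w_j=w^{k^j}\in X_{[a+j,b+j]},\qquad P_i=X_{[a-1+i,m+i]},\qquad Q_i=X_{[m+i,b+1+i]}.$$
Then $w_j\in P_i$ for $j<i$ and $w_j\in Q_i$ for $j>i$. Applying Lemma~\ref{L:BS}(1) and conjugating back, we get $w=pq$ with $p\in X_{[a-1,m]}$ and $q\in X_{[m,b+1]}$. Moreover $p=wq^{-1}\in X_{[m,b]}$ and $q=p^{-1}w\in X_{[a,m]}$. This proves \eqref{eq:onestep}.

By \eqref{eq:onestep}, $X_{[a-r,b]}\subseteq X_{[a-r-1,b]}X_{[a,b+1]}$ for all $r\geq0$. Hence, by induction, $X_{[a,b]}=X_{[a-r,b]}X_{[a,b+1]}$. Applying this to $[a,b+s]$ gives $X_{[a,b+s]}\subseteq X_{[a-r,b]}X_{[a,b+s+1]}$, and induction on $s$ yields $X_{[a,b]}=X_{[a-r,b]}X_{[a,b+s]}$ for all $r,s\geq 0$.
\end{proof}

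\subsection{The group generated by the conjugates}

\begin{theorem}\label{T:metabelian}
Let $S$ be a definable abelian subgroup which is tidy for $k$. Then $\Delta=\langle S^{k^i}: i\in\ZZ\rangle$ is metabelian.
\end{theorem}

\begin{proof}
The groups $X_i=(S_+)^{k^i}$ increase with $i$, and the groups $Y_i=(S_-)^{k^i}$ decrease. So $X=\bigcup_iX_i$ and $Y=\bigcup_iY_i$ are abelian, and they generate $\Delta$. If $i\leq j$, then $X_i$ and $Y_j$ both lie in $S^{k^i}$, so they commute. We denote normal closures in $\Delta$ by a tilde.

\begin{claim*}
If $i\leq j$, then $\widetilde X_i$ and $\widetilde Y_j$ commute.
\end{claim*}

As $k$ normalizes $\Delta$, it suffices to show that $x$ commutes with $y^w$, for $x\in X_0$, $y\in Y_0$ and $w\in\Delta$. Choose $r\geq1$ with $w\in\langle X_r,Y_{-r}\rangle$. The element $w_j=w^{k^{rj}}$ lies in $\langle X_{r(j+1)},Y_{r(j-1)}\rangle$. So it commutes with $y^{k^{ri}}$ if $j<i$, and with $x^{k^{ri}}$ if $j>i$. By Lemma~\ref{L:BS}(1) for the family of centralizers of elements, $w=pq$ with $p\in C(y)$ and $q\in C(x)$. Then $y^w=y^q$ commutes with $x^q=x$, proving the claim.

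Let $E_r=\widetilde X_r\cap\widetilde Y_{-r}$ for $r\geq1$. By the claim, the conjugates of $E_r$ by $k^{2ri}$ and by $k^{2rj}$ commute if $i\neq j$. If $a,b\in E_r$ did not commute, the elements $a^{k^{2rj}}$ and the groups $C(b^{k^{2ri}})$ would contradict Lemma~\ref{L:BS}(2). So $E_r$ is abelian, and hence so is the increasing union $\bigcup_rE_r=\widetilde X\cap\widetilde Y$. Finally, $\Delta/\widetilde X$ and $\Delta/\widetilde Y$ are abelian, so $\Delta'\leq\widetilde X\cap\widetilde Y$.
\end{proof}

\subsection{Dominating elements}
We next reduce the action of a finitely generated abelian group on a subgroup to that of one element. The use of half-spaces in the proof follows ideas of Bieri and Strebel \cite{BiSt80} and of Boyle and Lind \cite{BoLi97}.

\begin{lemma}\label{L:dominate}
Let $K\trianglelefteq L\leq G$ with $L/K$ finitely generated abelian, and let $X\in\cF$ be normalized by $K$. There are $k\in L$ and a finite intersection $S\leq X$ of $L$-conjugates of $X$ such that $S$ is tidy for $k$ and, for each $l\in L$,
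$$S^l\subseteq S^{k^n}S^{k^{-n}}\qquad\text{for all sufficiently large }n.$$
\end{lemma}

\begin{proof}
Through a surjection $\ZZ^r\to L/K$ with $r\geq1$, the group $\ZZ^r$ acts on the members of $\cF$ normalized by $K$. For $E\subseteq\ZZ^r$, write $X(E)=\bigcap_{e\in E}X^e$.

\begin{claim*}
There are $e\in\ZZ^r$ and a finite set $F\ni0$ with $X(F+\ZZ e)=X(\ZZ^r)$.
\end{claim*}

This is clear for $r=1$, so let $r\geq2$. Call a non-zero linear form $\chi$ on $\RR^r$ \emph{good} if $X(E)\leq X$ for some non-empty finite $E\subseteq\ZZ^r$ on which $\chi$ is positive. The good forms make up an open cone. This cone is dense. Indeed, any non-empty open set contains pairwise non-proportional forms $\chi_1,\dots,\chi_\nu$. If $p_i$ is the point of the Euclidean unit sphere at which $\chi_i$ is minimal, then $\chi_i(p_j-p_i)>0$ for $j\neq i$. Approximating and scaling, we find points $p_i\in\ZZ^r$ with the same property. By Lemma~\ref{L:BS}(3), some $X^{p_i}$ contains $\bigcap_{j\neq i}X^{p_j}$, and then $\chi_i$ is good.

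Hence there is a surjective $\chi:\ZZ^r\to\ZZ$ such that $\chi$ and $-\chi$ are both good, say with witnesses $E^+$ and $E^-$. Let $c$ bound $|\chi|$ on $E^+\cup E^-$, and put $\Sigma_m=\{p\in\ZZ^r:-m\leq\chi(p)\leq c+m\}$ for $m\geq0$. If $p\in\Sigma_{m+1}\setminus\Sigma_m$, then one of the sets $p+E^{\pm}$ lies in $\Sigma_m$, whence $X(\Sigma_m)\leq X^p$. It follows that $X(\Sigma_0)=X(\ZZ^r)$. Now $\Sigma_0=F_1+\ker\chi$ for a finite set $F_1\ni0$, and the claim follows by induction, applied to $X(F_1)\in\cF$ and $\ker\chi\cong\ZZ^{r-1}$.

Let $k\in L$ lift the image of $e$ in $L/K$, and let $S=X(F)_{[0,2\nu]}$. This group is tidy for $k$ by Theorem~\ref{T:tidy}. For $l\in L$, we have $\bigcap_{i\in\ZZ}S^{k^i}=X(\ZZ^r)\leq S^{l^{-1}}$. By compactness, $S_{[-n,n]}\leq S^{l^{-1}}$ for all large $n$. Conjugating by $k^{n}l$ and by $k^{-n}l$, we obtain $(S_+)^l\leq S^{k^n}$ and $(S_-)^l\leq S^{k^{-n}}$.
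\end{proof}

\section{A definable metabelian hull}\label{S:hull}
The group $\Delta$ of Theorem~\ref{T:metabelian} is in general not definable. To remedy this, we replace the positive powers of $k$ by a definable monoid. We fix $k\in G$.

\subsection{A monoid of non-standard powers}
We begin with an analogue of Nakayama's lemma.

\begin{lemma}\label{L:Nakayama}
Let $X,Z\in\cF$ lie in a common abelian subgroup, and put $W=XZ$ and $B_i=(Z_+)^{k^i}$. If $B_\nu\subseteq WB_1$, then $B_1\subseteq W$.
\end{lemma}

\begin{proof}
The groups $B_i$ increase with $i$, and $B_i$ lies in the subgroup $W_i=W^{k^i}$. Suppose that $B_1\not\subseteq W$, and for $1\leq j\leq\nu$ choose $w_j\in B_{j+1}\setminus W_j$. For $1\leq i<j$ we have $B_{j+1}\subseteq B_{i+\nu}\subseteq W_iB_{i+1}$. So, successively for $i=j-1,\dots,1$, we may multiply $w_j$ on the right by an element of $B_{i+1}$ to bring it into $W_i$. This keeps $w_j$ in $B_{j+1}$, and it does not affect membership in $W_{i'}$ for $i'>i$, because $B_{i+1}\leq W_{i'}$. At the end, $w_j\in W_i$ if and only if $i\neq j$, contradicting Lemma~\ref{L:BS}(2).
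\end{proof}

\begin{proposition}\label{P:monoid}
There is a submonoid $M_0(k)$ of the abelian group $C^2(k)$, containing $k$ and definable uniformly in $k$, with the following property. If $S\in\cF$ is abelian and tidy for $k$, and $u,v\in M_0(k)$, then $S$ is tidy for $u$ and $S\subseteq S^uS^{v^{-1}}$.
\end{proposition}

\begin{proof}
For $S,X,Z\in\cF$ with $S$ abelian, let $R(S,X,Z)$ be the definable condition
$$S=(X\cap S)_{[0,2\nu]}\cdot(Z\cap S)_{[-2\nu,0]}.$$

\begin{claim*}
$R(S,X,Z)$ implies $R(S,X^k,Z)$ and $R(S,X,Z^{k^{-1}})$.
\end{claim*}

By symmetry it is enough to prove the first assertion. Let $X_0$ and $Z_0$ be the two factors above, and put $X_1=X_0^k\cap S$. Then $X_1\leq(X^k\cap S)_{[0,2\nu]}$, so it suffices to show that the subgroup $W=X_1Z_0$ is all of $S$.

As $Z_0\leq S_{[-2\nu,0]}$, we have $Z_0^{k^j}\leq S\cap S^k$ for $1\leq j\leq\nu$. Intersecting the equality $S^k=X_0^kZ_0^k$ with $S$ thus gives $S\cap S^k=X_1Z_0^k$. By Theorem~\ref{T:tidy}, $Z_0$ is tidy for $k$. So, with $B_i=((Z_0)_+)^{k^i}$, we have $Z_0^k\subseteq Z_0B_1$, and therefore
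$$B_\nu\subseteq S\cap S^k\subseteq WB_1.$$
By Lemma~\ref{L:Nakayama}, $B_1\subseteq W$. Hence $X_0\subseteq S\cap S^k\subseteq W$, and $S=X_0Z_0=W$. This proves the claim.

Let $M_0(k)$ be the set of $u\in C^2(k)$ such that, for all $S,X,Z$ as above, $R(S,X,Z)$ implies $R(S,X^u,Z)$ and $R(S,X,Z^{u^{-1}})$. This is a definable monoid, and it contains $k$ by the claim.

Suppose that $S$ is tidy for $k$. Then $R(S,S,S)$ holds, hence so does $R(S,S^u,S^{v^{-1}})$, which gives $S\subseteq S^uS^{v^{-1}}$. Since $R(S,X,Z)$ depends only on $S$, $X\cap S$ and $Z\cap S$, induction on $r$ also gives $R(S,\bigcap_{i=0}^rS^{u^i},\bigcap_{i=0}^rS^{u^{-i}})$ for all $r$. So $S$ is tidy for $u$.
\end{proof}

\subsection{Construction of the hull}\label{Sub:hull}
For abelian $S\in\cF$ and $u\in G$, put
$$D_u(S)=\langle S^u,S^{u^{-1}}\rangle,\qquad\Phi_u(S)=\cl(D_u(S)).$$
As $D_u(S)$ is generated by two abelian subgroups, $D_u(S)'$ is generated by the definable set of commutators $[x,y]$ with $x\in S^u$ and $y\in S^{u^{-1}}$. Therefore $\Phi_u(S)=C^2(D_u(S)')\,S^uS^{u^{-1}}$ is definable, uniformly in $S$ and $u$.

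\begin{lemma}\label{L:recursion}
Let $S\in\cF$ be abelian and tidy for $k$, and let $u,v\in M_0(k)$. Then $D_u(S)$ is metabelian, and
$$S\leq D_u(S)\leq D_{uv}(S)=\big\langle D_u(S)^v,\,D_u(S)^{v^{-1}}\big\rangle.$$
In particular,
\begin{equation}\label{eq:recursion}
\Phi_{uk}(S)=\cl\big(\Phi_u(S)^k\cup\Phi_u(S)^{k^{-1}}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $S$ is tidy for $u$, the group $D_u(S)$ is metabelian by Theorem~\ref{T:metabelian}. Let $s,t\in C^2(k)$ be such that $st^{-1}$ and $st$ lie in $M_0(k)$. Conjugating the inclusion $S\subseteq S^{st^{-1}}S^{(st)^{-1}}$ by $t$, we get $S^t\leq D_s(S)$. Apply this with $s=u$ and $t=1$, and with $s=uv$ and $t\in\{u,u^{-1},uv^{-1},u^{-1}v\}$.
\end{proof}

Now let $M$ be a definable submonoid of $M_0(k)$ containing $k$. For $S$ as in the lemma, we define
$$D_M(S)=\bigcup_{u\in M}D_u(S),\qquad \Psi_M(S)=C^2\big(D_M(S)'\big),\qquad \Phi_M(S)=\cl(D_M(S)).$$
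The union is directed, so $D_M(S)$ is a metabelian group, and it is normalized by $M$. Hence $\Psi_M(S)$ is abelian, $\Phi_M(S)$ is normalized by $M$, and
$$\Phi_M(S)'\leq\Psi_M(S)\leq\Phi_M(S).$$
The group $D_M(S)'$ is generated by a definable set, and $\Phi_M(S)$ is the union of the sets $\Psi_M(S)S^uS^{u^{-1}}$ for $u\in M$. So $\Psi_M(S)$ and $\Phi_M(S)$ are definable, uniformly in $S$ and in the parameters of $M$. Both are monotone in $S$.

\subsection{Stabilization}
The hulls $\Phi_M(S)$ may decrease indefinitely as $S$ shrinks. The next result says that the groups $\Psi_M(S)$ cannot.

\begin{proposition}\label{P:stabilize}
Let $M$ be as above, and let $\cS$ be a non-empty downward directed set of abelian members of $\cF$ which are tidy for $k$. There is $S_*\in\cS$ such that $\Psi_M(S)=\Psi_M(S_*)$ for all $S\in\cS$ with $S\leq S_*$.
\end{proposition}

\begin{proof}
We omit the subscript $M$. Suppose that the statement fails. Then there is a chain $S_0\geq S_1\geq\cdots$ in $\cS$ with $\Psi(S_{j+1})\neq\Psi(S_j)$, and so $D(S_j)'\not\leq\Psi(S_{j+1})$, for all $j$. Let $\mu=\nu(\cF_1)$, where $\cF_1$ is a family containing $\cF$ and all the groups $\Phi(S)$. By directedness, there is $u\in M$ such that
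$$D_u(S_j)'\not\leq\Psi(S_{j+1})\qquad\text{for all }j<2\mu.$$

The group $Z=S_0^u\cap S_0^{u^{-1}}\in\cF$ is a central subgroup of $D_u(S_0)$. Let $j<2\mu$. If both $S_j^u$ and $S_j^{u^{-1}}$ were contained in the set $Z\,\Phi(S_{j+1})$, we would have
$$D_u(S_j)\leq Z\cdot\big(\Phi(S_{j+1})\cap D_u(S_0)\big),$$
and hence $D_u(S_j)'\leq\Phi(S_{j+1})'\leq\Psi(S_{j+1})$. So one of these two inclusions fails. From now on we only use that each $S_j$ is tidy for $u$ and that $u$ normalizes each $\Phi(S_j)$. We may thus replace $u$ by $u^{-1}$ if necessary, and assume that
$$S_{j}^u\not\subseteq Z\,\Phi(S_{j+1})\qquad\text{for $\mu$ indices } j=j_1<\dots<j_\mu.$$

Take the subscripts $\pm$ with respect to $u$, and put $X_a=((S_0)_+)^{u^a}$. These groups increase with $a$, and $X_{-1}\leq Z$. We also have $((S_j)_-)^u\leq Z$ for all $j$. By tidiness, for $1\leq i\leq\mu$ there is therefore an element
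$$x_i\in((S_{j_i})_+)^u\setminus Z\,\Phi(S_{j_i+1}).$$
It lies in $X_1\cap\Phi(S_{j_i})$. Put
$$w_i=x_i^{u^{2i}},\qquad P_i=Z^{u^{2i}},\qquad Q_i=\Phi(S_{j_i+1}).$$
For $i'<i$ we have $w_{i'}\in X_{2i'+1}\leq X_{2i-1}\leq P_i$, and for $i'>i$ we have $w_{i'}\in\Phi(S_{j_{i'}})\leq Q_i$. By Lemma~\ref{L:BS}(1), $w_i\in P_iQ_i$ for some $i$. Conjugating back gives $x_i\in Z\,\Phi(S_{j_i+1})$, a contradiction.
\end{proof}

\section{Existence of invariant envelopes}\label{S:invariant}
We will climb a normal series from $A$ to $H$. The following proposition carries out one step.

\begin{proposition}\label{P:step}
Let $H\leq G$ be small, and let $A\leq K\leq L$ be normal subgroups of $H$, with $A$ and $L/K$ abelian. Assume that $A$ lies in a definable abelian subgroup normalized by $K$, and that one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $H/A$ is polycyclic;
\item $H/A$ is nilpotent and $[L,H]\leq K$.
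\end{enumerate}
Then there are definable subgroups $\Psi$ and $\Phi$ with $\Phi'\leq\Psi\leq\Phi$, such that $\Psi$ is abelian and normalized by $H$, and $\Phi$ contains $A$ and is normalized by $L$.
\end{proposition}

\begin{proof}
Fix a closed family $\cF$ containing the given envelope of $A$. We treat case (a) in four steps and then deduce case (b).

\smallskip
\emph{Step 1: the monoids.} Let $k\in G$ and $n\geq1$. Let $m$ be the value of $\nu$ for the family of the groups $N_G(\Phi_u(S))$, where $u\in G$ and $S\in\cF$ is abelian. Starting from $M_0=M_0(k)$, we define monoids $M_0\supseteq M_1\supseteq M_2\supseteq M_3$ containing $k$ by applying Lemma~\ref{L:shorten} successively to the three collections
\begin{align*}
Y_1(S,\bar c)&=\{u\in M_0: c_1,\dots,c_m\text{ normalize }\Phi_u(S)\},\\
Y_2(S,l)&=\{u\in M_1:\Phi_u(S)^l\leq\Phi_{uk^n}(S)\},\\
Y_3(V,S,g)&=\{u\in M_2:\Phi_u(V)^g\leq\Phi_{u^n}(S)\}.
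\end{align*}
Here $S$ and $V$ range over all abelian members of $\cF$, and $c_1,\dots,c_m,l,g$ range over $G$. We write $M(k,n)=M_3$. For fixed $n$, this monoid is definable uniformly in $k$, by a formula depending only on $\cF$.

\smallskip
\emph{Step 2: the choices.} Let $\cS$ be the set of abelian members of $\cF$ which contain $A$ and are normalized by $K$. It is non-empty, and stable under finite intersections and under conjugation by $H$. For $k\in L$, let $\cS_k$ consist of those members of $\cS$ which are tidy for $k$. By Theorem~\ref{T:tidy}, every member of $\cS$ contains a member of $\cS_k$, so $\cS_k$ is non-empty and downward directed. For each $k\in L$ and $n\geq1$, Proposition~\ref{P:stabilize} gives $S_{k,n}\in\cS_k$ such that $\Psi_{M(k,n)}$ is constant on the members of $\cS_k$ contained in $S_{k,n}$. As $L$ is small, by saturation some $X\in\cS$ is contained in all the $S_{k,n}$.

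Since $H/A$ is polycyclic, the groups $H$, $L$ and $K$ are generated over $A$ by finite symmetric sets $E_H$, $E_L$ and $E_K$. Applying Lemma~\ref{L:dominate} to $X$, we obtain $k\in L$, a subgroup $S\in\cS_k$ of $X$, and $n\geq1$ such that
\begin{equation}\label{eq:dominate}
S^l\leq D_{k^n}(S)\qquad\text{for all } l\in E:=E_L\cup\{(k^{\pm1})^g: g\in E_H\}.
\end{equation}
Finally, choose $V\in\cS_k$ with $V\leq S$ and $V^g\leq S$ for all $g\in E_H$. From now on, $M_0,\dots,M_3$ are the monoids attached to this pair $(k,n)$, and $M=M_3$. Since $V\leq S\leq S_{k,n}$, we have
\begin{equation}\label{eq:equal}
\Psi_M(V)=\Psi_M(S).
\end{equation}

\smallskip
\emph{Step 3: conjugating the hulls.} We claim that:
\begin{enumerate}[(i)]
\item $K$ normalizes $\Phi_u(S)$, for $u\in M_1$;
\item $\Phi_u(S)^l\leq\Phi_{uk^n}(S)$, for $u\in M_2$ and $l\in E$;
\item $\Phi_u(V)^g\leq\Phi_{u^n}(S)$, for $u\in M_3$ and $g\in E_H$.
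\end{enumerate}
In each case, it suffices to check that the corresponding set from Step~1 contains $1$ and is stable under multiplication by $k$.

For (i), let $Y$ be the set of $u\in M_0$ such that $K$ normalizes $\Phi_u(S)$. For $u\in M_0$ we have $A\leq S\leq\Phi_u(S)$, so $u\in Y$ if and only if $E_K\subseteq N_G(\Phi_u(S))$. By Lemma~\ref{L:BS}(4), $Y$ is thus of the form $Y_1(S,\bar c)$. It contains $1$, since $\Phi_1(S)=\cl(S)$. If $K$ normalizes $\Phi_u(S)$, then $K=K^{k^{\pm1}}$ normalizes $\Phi_u(S)^{k^{\pm1}}$, and hence $\Phi_{uk}(S)$ by \eqref{eq:recursion}.

For (ii), we have $1\in Y_2(S,l)$ by \eqref{eq:dominate}. Let $u\in Y_2(S,l)$. As $l\in L$ and $L/K$ is abelian, $k^{\pm1}l\in Klk^{\pm1}$. So (i) gives
$$\Phi_u(S)^{k^{\pm1}l}=\Phi_u(S)^{lk^{\pm1}}\leq\Phi_{uk^n}(S)^{k^{\pm1}}.$$
Applying \eqref{eq:recursion} on both sides, we get $\Phi_{uk}(S)^l\leq\Phi_{uk^{n+1}}(S)$.

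For (iii), we have $1\in Y_3(V,S,g)$, since $V^g\leq S$. Let $u\in Y_3(V,S,g)$, and put $l=k^g$. Then $l^{\pm1}\in E$ and $u^n\in M_2$, so (ii) gives
$$\Phi_u(V)^{k^{\pm1}g}=\Phi_u(V)^{gl^{\pm1}}\leq\Phi_{u^n}(S)^{l^{\pm1}}\leq\Phi_{(uk)^n}(S).$$
By \eqref{eq:recursion} for $V$, it follows that $\Phi_{uk}(V)^g\leq\Phi_{(uk)^n}(S)$.

\smallskip
\emph{Step 4: conclusion in case \textup{(a)}.} Put $\Psi=\Psi_M(S)$ and $\Phi=\Phi_M(S)$. By Subsection~\ref{Sub:hull}, these groups are definable, $\Psi$ is abelian, $\Phi'\leq\Psi\leq\Phi$, and $A\leq\Phi$. In particular, $A$ normalizes both. By (ii), $D_M(S)^l\leq\Phi$, and so $\Phi^l\leq\Phi$, for all $l$ in the symmetric set $E_L$. Hence $L$ normalizes $\Phi$.

Let $g\in E_H$. By (iii), $D_M(V)^g\leq\Phi$, so $(D_M(V)')^g\leq\Phi'\leq\Psi$. Taking double centralizers and using \eqref{eq:equal}, we obtain
$$\Psi^g=\Psi_M(V)^g\leq\Psi.$$
As $E_H$ is symmetric, $H$ normalizes $\Psi$.

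\smallskip
\emph{Case \textup{(b)}.} Suppose first that $H/A$ is moreover finitely generated, and so polycyclic. Then we may take $n=1$ in Step~2. Indeed, $S$ remains tidy when $k$ is replaced by a positive power, and in this way we achieve \eqref{eq:dominate} with $n=1$ for $l\in E_L$. For $l=(k^{\pm1})^g$, the assumption $[L,H]\leq K$ gives $S^l=S^{k^{\pm1}}$, so \eqref{eq:dominate} holds for these elements as well. Consequently, $\Psi$ and $\Phi$ are defined by instances of two formulas which depend only on $\cF$.

In general, we apply this to each subgroup $H_0$ of $H$ which contains $A$ and is finitely generated over it, with $K\cap H_0$ and $L\cap H_0$ in place of $K$ and $L$. The conclusion for $H$ is a small set of first-order conditions on the parameters of the two formulas, and we have just shown that it is finitely satisfiable. We conclude by saturation.
\end{proof}

\begin{theorem}\label{T:invariant}
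Let $H\leq G$ be small, and let $A$ be an abelian normal subgroup of $H$. Assume that $H/A$ is polycyclic of derived length at most $e$, or nilpotent of class at most $e$. Then $A$ lies in a definable solvable subgroup of derived length at most $e+1$ which is normalized by $H$.
\end{theorem}

\begin{proof}
We prove the following by induction on $e$, for all definable groups $G$. Let $A\leq K_0\leq\dots\leq K_e=H$ be normal subgroups of $H$. Suppose that either $H/A$ is polycyclic and each $K_{i+1}/K_i$ is abelian, or $H/A$ is nilpotent and $[K_{i+1},H]\leq K_i$ for each $i$. If $A$ lies in a definable abelian subgroup normalized by $K_0$, then it lies in a definable solvable subgroup of derived length at most $e+1$ normalized by $H$.

For $e=0$ there is nothing to prove. For $e>0$, let $\Psi$ and $\Phi$ be given by Proposition~\ref{P:step} for $K=K_0$ and $L=K_1$. In the definable group $N_G(\Psi)/\Psi$, the image of $A$ lies in the definable abelian subgroup $\Phi/\Psi$, which is normalized by the image of $K_1$. By induction, applied to the images of $A\leq K_1\leq\dots\leq K_e$, the image of $A$ lies in a definable solvable subgroup of derived length at most $e$ normalized by the image of $H$. Since $\Psi$ is abelian, the preimage of this subgroup is as required.

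To deduce the theorem, pull back the derived series, respectively a central series, of $H/A$, so that $K_0=A$. The required abelian envelope is given by Lemma~\ref{L:abelian} with $H=B=A$.
\end{proof}

\section{Application to solvable subgroups}\label{S:applications}

\begin{theorem}\label{T:envelope}
Let $H\leq G$ be small, and let $A$ be an abelian normal subgroup of $H$ such that $H/A$ is solvable of derived length $d$.
\begin{enumerate}
\item If $H/A$ is polycyclic, then $H$ lies in a definable solvable subgroup of derived length at most $2d+1$.
\item If $H/A$ is nilpotent of class $c$, then $H$ lies in a definable solvable subgroup of derived length at most $c+d+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be the envelope of $A$ given by Theorem~\ref{T:invariant}. The image of $H$ in $N_G(R)/R$ is a quotient of $H/A$. So it has derived length at most $d$, and its finitely generated subgroups are polycyclic. Take the preimage of the envelope provided by Corollary~\ref{C:locpoly}.
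\end{proof}

\begin{corollary}\label{C:extensions}
Let $H\leq G$ be small and solvable, with normal subgroups $Z\leq H_0$ such that $H/H_0$ is finite and $H_0/Z$ is abelian-by-polycyclic or abelian-by-nilpotent. Assume that $Z$ is polycyclic, or lies in a finite term of the upper central series of $H_0$. Then $H$ lies in a definable solvable subgroup.
\end{corollary}

\begin{proof}
The group $Z$ has a finite series of normal subgroups of $H_0$ with abelian factors, each of which is finitely generated or centralized by $H_0$. By Lemma~\ref{L:abelian}, the lowest term has a definable abelian envelope $V$ normalized by $H_0$. Passing to $N_G(V)/V$ and repeating, we reduce to Theorem~\ref{T:envelope}. So $H_0$ lies in a definable solvable group $R_0$. This group has finitely many conjugates under $H$. Their intersection $R$ is definable, contains $H_0$ and is normalized by $H$. Then $RH$ is solvable, and it is definable, being a finite union of cosets of $R$.
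\end{proof}

In the abelian-by-nilpotent case the envelopes are uniformly definable. This lets us treat $\infty$-definable subgroups, which are usually not small.

\begin{corollary}\label{C:typedef}
Let $G$ be definable over a small set $B$, and let $H\leq G$ be $\infty$-definable over $B$. Assume that, as an abstract group, $H$ has an abelian normal subgroup with nilpotent quotient of class at most $c$. Then $H$ lies in a $B$-definable solvable subgroup of derived length at most $2c+1$.
\end{corollary}

\begin{proof}
The groups with the assumed property are those in which the $(c+1)$st term of the lower central series is abelian, so they form a variety $\mathfrak V$. For a formula $\varphi(x,y)$ over $B$, let $\cE_\varphi$ be the family of those instances of $\varphi$ which define solvable subgroups of $G$ of derived length at most $2c+1$. Any finitely many of these families are contained in a single one.

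We claim that for some $\varphi$, every finite subset of $G$ generating a group in $\mathfrak V$ lies in a member of $\cE_\varphi$. Suppose not. For each $\varphi$, take a tuple of variables $\bar x_\varphi$ of length $\nu(\cE_\varphi)$. Consider the partial type which says that all these tuples together generate a group in $\mathfrak V$, and that $\bar x_\varphi$ lies in no member of $\cE_\varphi$, for every $\varphi$. It is finitely satisfiable by Lemma~\ref{L:BS}(4), and a realization contradicts Theorem~\ref{T:envelope}(2).

Fix $\varphi$ as in the claim, and let $\nu=\nu(\cE_\varphi)$. Every $\nu$-tuple from $H$ lies in a member of $\cE_\varphi$. By compactness, the same holds for some $B$-definable set $X$ with $H\subseteq X\subseteq G$. For finite $F\subseteq X$, let $R_F$ be the intersection of the members of $\cE_\varphi$ containing $F$. By Lemma~\ref{L:BS}(4), there is such a member, and $R_F=R_{F_0}$ for some $F_0\subseteq F$ of size less than $\nu$. So the directed union of the groups $R_F$ is $B$-definable. It contains $H$, and it is solvable of derived length at most $2c+1$.
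\end{proof}

\begin{remark}
The hypothesis on $H/A$ is used in an essential way in Step~3(i) of the proof of Proposition~\ref{P:step}. There, ``$K$ normalizes $\Phi_u(S)$'' is a definable condition on $u$ because $K/A$ is finitely generated. For a general solvable group $H$, even a finitely generated one, this condition is a priori only $\infty$-definable, and Lemma~\ref{L:shorten} does not apply. We do not know whether every subgroup of derived length $3$ of an NIP group has a definable solvable envelope.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BaSa76}
J.~T. Baldwin and J.~Saxl, \emph{Logical stability in group theory}, J. Austral. Math. Soc. Ser. A \textbf{21} (1976), 267--276.

\bibitem{BiSt80}
R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

\bibitem{BoLi97}
M.~Boyle and D.~Lind, \emph{Expansive subdynamics}, Trans. Amer. Math. Soc. \textbf{349} (1997), 55--102.

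\bibitem{dAl13}
R.~de Aldama, \emph{Definable nilpotent and soluble envelopes in groups without the independence property}, Math. Log. Q. \textbf{59} (2013), 201--205.

\bibitem{HaPu93}
P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{Hal54}
P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem{Hal59}
P.~Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) \textbf{9} (1959), 595--622.

\bibitem{HeOn17}
N.~Hempel and A.~Onshuus, \emph{Groups in NTP$_2$}, Israel J. Math. \textbf{217} (2017), 355--370.

\bibitem{Mil16}
C.~Milliet, \emph{Variations sur un th\`eme de Aldama et Shelah}, J. Symb. Log. \textbf{81} (2016), 96--126.

\bibitem{Mil17}
C.~Milliet, \emph{Definable envelopes in groups having a simple theory}, J. Algebra \textbf{492} (2017), 298--323.

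\bibitem{Poi01}
B.~Poizat, \emph{Stable Groups}, Mathematical Surveys and Monographs 87, American Mathematical Society, 2001.

\bibitem{She09}
S.~Shelah, \emph{Dependent first order theories, continued}, Israel J. Math. \textbf{173} (2009), 1--60.

\bibitem{Sim15}
P.~Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Wil94}
G.~Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. \textbf{300} (1994), 341--363.

\end{thebibliography}
\end{document}
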